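\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Eb}{\bar{\mathbf{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}

\begin{document}
\title{Point Identification of the Valuation Distribution\\ in Incomplete Models of Sequential English Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
This paper shows that the incomplete model of English auctions, static or sequential, is point identified once the order of play is recorded and bidders act on independent private information. Behavior before the last auction is unrestricted. In the last auction, the winner does not pay more than her value, and empty-handed bidders would not pay one more increment. If there are more bidders than objects, the valuation distribution is identified at every price on the bidding grid, and this describes the sharp identified set. The result allows jump bids, asymmetric and non-equilibrium strategies, any order of sale, and multi-unit demand. A backward recursion on the tree of bid histories computes the distribution. With $K$ objects and $T$ markets, the minimax rate of estimation is $T^{-1/(K+2)}$.
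\end{abstract}

\section{Introduction}

When objects are sold one after another by open outcry, a bid says little about the value behind it. A bidder may jump the price or stay silent. She may hold back because a later lot suits her equally well. Those who reach the final lot are a selected sample, because earlier winners have left. An equilibrium model undoes these effects, but only if it is the right model. \citet{HT} (hereafter HT) proposed dropping equilibrium and keeping two inequalities on behavior. They obtained bounds on the valuation distribution $F$ in a single auction, and their model has become a leading example of partial identification \citep{Molinari}. \citet{KKP} (hereafter KKP) carry this program over to sequential auctions. They ask what can be learned about $F$ when no equilibrium is specified, and they too answer with bounds.

We show that $F$ itself can be learned. Our inequalities are a subset of those in KKP: we use HT's two restrictions in the last auction and none before it. In exchange, we use the record of who did what and when, together with the fact that a bidder's moves depend only on her own private information and on what has happened so far. This independence holds in every Bayesian Nash equilibrium with independent private values, and it does not require any rationality. It does exclude unrecorded common signals, including unrecorded changes of equilibrium across markets, which HT permit. An example shows that they cannot be allowed.

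We make three contributions. First, if there are more bidders than objects, $F$ is point identified at every price on the bidding grid (Theorem~\ref{thm:main}). The sharp identified set consists of the distributions that agree with $F$ on the grid. With a continuous price, $F$ is identified everywhere above the opening price. No ordering of the objects, bound on continuation values, or support condition on bids is needed. In clock auctions that display only the price, it is enough to record the price, winner, and runner-up of each sale. To our knowledge the result is new even for one auction with jump bidding.

Second, we give a formula for $F$ (Theorem~\ref{thm:formula}). Demand at price $x$ is the largest probability with which some bidder can be led by her rivals to pay at least $x$ for the last object. The formula also gives bounds one increment wide when bids are off the grid, and bounds of guaranteed width when no auction is known to be the last.

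Third, we determine the statistical cost of leaving behavior unrestricted (Theorem~\ref{thm:rate}). For a finite game tree, the sample version of the formula converges at rate $T^{-1/2}$ under each fixed distribution of play. The minimax rate is $T^{-1/(K+2)}$, whatever the number of bidders. It is the cube-root rate in HT's static model.

The argument rests on one observation. Fix a grid price $x$. If the last object sells for at least $x$, the winner's value is at least $x$. Otherwise, an empty-handed bidder's value is below $x$. So every market shows, for \emph{some} bidder, on which side of $x$ her value lies. That bidder is selected in an unknown way. But two explanations of the data that disagree about $F(x)$ disagree about every bidder, and independence then forces them to disagree about all bidders at once with positive probability. This is impossible if one bidder is always exposed.

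The paper draws on three literatures. In the first, on incomplete auction models, \citet{CRa,CRb} characterize sharp sets based on bidders' final bids, and KKP extend the characterization to sequential sales. Those sets do not use the order of play, so there is no conflict with our result. \citet{BGM} study ascending auctions with limited bidding opportunities, using undominated play. \citet{MYPK} use the whole path of standing prices under truthful bidding and Poisson arrivals.

The second literature concerns point identification. \citet{AH} identify $F$ when the price equals the second-highest value. \citet{BP} and \citet{Brendstrup} claimed that the last price of a sequential sale identifies $F$ with no assumption on earlier bidding. \citet{Lamy} showed that the claim is false, and proposed an equilibrium-based method for two-stage sales. \citet{Kong} identifies an equilibrium model of a first-price auction followed by an English auction. We show that, for bidders with a common value distribution, a fuller record delivers the conclusion that Brendstrup and Paarsch sought, for any number of stages.

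Our tools come from a third literature. Lemma~\ref{lem:ci} is the rectangle property of communication protocols \citep{KN}. Lemma~\ref{lem:coin} is a relative of the cut-and-paste lemma of \citet{BJKS} and of the competing-risks theorem of \citet{Meilijson}. The recursion combines the g-formula of \citet{Robins} with the instrumental-variable bounds of \citet{Manski}. The rate proof uses separately convex functions of martingales, as in \citet{AumannHart}.

Section~\ref{sec:model} sets out the model, Section~\ref{sec:id} treats identification, Section~\ref{sec:est} treats estimation, and Section~\ref{sec:con} concludes. The appendix contains the proofs.

\section{The Incomplete Model with Recorded Play}\label{sec:model}

A market consists of $K\ge1$ auctions, each of one object, and $N>K$ bidders. The list of bidders is known and includes those who never bid. We condition throughout on this list, on the catalog of objects, and on the auction rules.

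Bidder $i$ has private information $\omega_i$. It may include her tastes, risk attitude, beliefs, and randomization devices. It determines $v_i$, her value for the last object when she holds nothing else. The target is
\[
F(x)=\Pr(v_i<x).
\]
In KKP's specification, $v_i=\phi(Z_K)\theta_i$, where $\phi(Z_K)$ is a common index of the object's characteristics. Then $F$ is a rescaling of the distribution of $\theta_i$. We do not need this functional form.

Play takes place in finitely many stages $t=1,\dots,\bar t$, which together make up the $K$ auctions. At stage $t$ each bidder takes an action, such as a bid, a pass, or an exit price. The auction house then issues a report:
\[
a_{it}=\sigma_{it}(\omega_i,y^{t-1}),\qquad y_t=g_t(a_{1t},\dots,a_{Nt};y^{t-1}),\qquad y^t=(y_1,\dots,y_t).
\]
The reporting rules $g_t$ are known. The strategies $\sigma_{it}$ are unknown and may differ across bidders. A bidder remembers her own actions, since they are functions of $(\omega_i,y^{t-1})$. Recorded chance moves, such as tie-breaks, are treated as extra actions of bidder~1. All spaces are standard Borel and all maps are Borel.

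The econometrician observes the \emph{record} $R=y^{\bar t}$. It shows the winner of each auction and the price $p$ of the last object, with $p=-\infty$ if that object is unsold. The last auction has lowest admissible bid $p_0$ and increment $\Delta\ge0$. A \emph{structure} $\M$ specifies the law of $(\omega_1,\dots,\omega_N)$, the values, and the strategies. It induces a law $Q$ of the record.

We impose two restrictions on behavior. Both hold almost surely and concern only the last auction.

\begin{assumption}\label{A1}
If bidder $i$ wins the last object, then $v_i\ge p$.
\end{assumption}

\begin{assumption}\label{A2}
Suppose bidder $i$ wins none of the $K$ objects. If the last object is sold, then $v_i\le p+\Delta$, with strict inequality when $\Delta>0$. If it is unsold, then $v_i<p_0$.
\end{assumption}

\noindent These are HT's restrictions, up to a convention on ties. They allow earlier winners to keep bidding. In that case Assumption~\ref{A1} follows from no overbidding, provided that owning other objects does not raise the value of the last one.

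The remaining two assumptions concern information.

\begin{assumption}\label{A3}
The variables $\omega_1,\dots,\omega_N$ are independent, and each $v_i$ has distribution $F$.
\end{assumption}

\begin{assumption}\label{A4}
One of the following holds.
\begin{enumerate}
\item[(a)] The record is \emph{complete}: $y_t=(a_{1t},\dots,a_{Nt})$ for every $t$.
\item[(b)] Reports take countably many values, and every level set of $g_t(\cdot\,;y^{t-1})$ is a Cartesian product $A_1\times\dots\times A_N$.
\end{enumerate}
\end{assumption}

\noindent Part~(a) describes a time-stamped bid log with bidder identifiers. Part~(b) allows much to go unrecorded, as long as each report makes a separate statement about each bidder.

For example, in a clock auction that displays only the price, each eligible bidder chooses a limit on a price grid. Let the report give the second-highest limit $q$, the bidders whose limit equals $q$, and the bidder, if any, whose limit exceeds $q$. The report says of each bidder that her limit is above, at, or below $q$, so (b) holds. The same is true if a light signals when only two bidders remain: take $q$ to be the third-highest limit, and add a stage for the last two. This is the format of KKP's Korean data, idealized so that exits are final and ties are recorded.

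A structure is \emph{admissible} if it satisfies Assumptions~\ref{A1}--\ref{A3}. Except where stated, we also maintain the following auction rule.

\begin{condition}[Price grid]\label{C1}
If $\Delta>0$, the last object can sell only at prices in $\X=\{p_0,p_0+\Delta,p_0+2\Delta,\dots\}$. If $\Delta=0$, we set $\X=[p_0,\infty)$.
\end{condition}

\noindent Bids may jump by any number of increments.

\section{Identification of the Valuation Distribution}\label{sec:id}

\subsection{Point Identification and the Sharp Set}

A small example shows what the record adds. There are two bidders and one object, and each value is either $x-\Delta$ or $x$, two adjacent grid prices. A coin decides who is called first. She bids $x$ if her value is $x$, and passes otherwise. The other bidder bids only after a pass. Consider two structures.
\begin{itemize}
\item In the first, $F(x)=1/4$ and the second bidder bids $x-\Delta$ whatever her value.
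\item In the second, $F(x)=1/2$ and the second bidder bids her value.
\end{itemize}
Both satisfy HT's restrictions. In both, the loser never bids, the price is $x-\Delta$ with probability $1/4$, and the winner's identity is uniform and independent of the price. Any valid bound computed from final bids must therefore contain both $1/4$ and $1/2$. In particular, one unrecorded coin toss can destroy identification. The complete record separates the two structures, because the bidder called first passes with probability $F(x)$.

In general no bidder is tested so cleanly. Who faces the price $x$ may depend on all earlier play. We begin with the property that survives this selection.

\begin{lemma}[Conditional independence]\label{lem:ci}
Under Assumption~\ref{A4}, independent $\omega_1,\dots,\omega_N$ remain independent conditional on $y^t$, for every $t$. If the record is complete, the actions at stage $t$ are independent given $y^{t-1}$, and the law of $\omega_i$ given $y^t$ depends only on $(y^{t-1},a_{it})$.
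\end{lemma}

Now take two structures $\M$ and $\M'$, each with independent private information. Measure the distance between their record laws by the Hellinger metric,
\[
H^2(Q,Q')=1-\int\sqrt{dQ\,dQ'}.
\]
We compare them through a \emph{mixed market}. Each bidder tosses an independent fair coin $c_i\in\{1,-1\}$. She takes her private information, value, and strategy from $\M$ if $c_i=1$, and from $\M'$ if $c_i=-1$. Write $\overline{\Pr}$ and $\Eb$ for probability and expectation in this market, and let
\[
\ell_i=\Eb[c_i\mid R],\qquad \delta=\max_i|\ell_i|.
\]
The mixed market need not satisfy Assumptions~\ref{A1} and~\ref{A2}. The next lemma shows that when $Q=Q'$ it does, and that the record then says nothing about the coins.

\begin{lemma}[Mixed market]\label{lem:coin}
Under Assumption~\ref{A4}:
\begin{enumerate}
\item[(a)] $\Eb[\delta^2]\le 2H^2(Q,Q')$.
\item[(b)] If an event $E$ is determined by $(R,v_j)$ for one bidder $j$, and has probability zero under both $\M$ and $\M'$, then $\overline{\Pr}(E\cap\{\delta<1\})=0$.
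\end{enumerate}
\end{lemma}

This yields a principle that is not specific to auctions. Here values may be vectors, and their laws $\mu_i$ and $\mu_i'$ under $\M$ and $\M'$ may vary with $i$.

\begin{prop}[One exposed bidder suffices]\label{prop:one}
Let Assumption~\ref{A4} hold, let $B$ be a Borel set of values, and let $S$ be a set of bidders. Suppose there are functions $j(R)\in S$ and $e(R)\in\{0,1\}$ such that $\one\{v_{j(R)}\in B\}=e(R)$ almost surely under both $\M$ and $\M'$. Then
\[
\prod_{i\in S}\big|\mu_i(B)-\mu_i'(B)\big|\le 2^{|S|+1/2}\,H(Q,Q').
\]
\end{prop}

The last auction always exposes a bidder, which gives the main result.

\begin{theorem}[Point identification]\label{thm:main}
Let $N>K$, and let Assumption~\ref{A4} and Condition~\ref{C1} hold.
\begin{enumerate}
\item[(i)] Any two admissible structures satisfy
\[
|F(x)-F'(x)|^N\le 2^{N+1/2}\,H(Q,Q')\qquad\text{for all }x\in\X.
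\]
In particular, the law of the record determines $F$ on $\X$.
\item[(ii)] If the data come from an admissible structure with distribution $F$, the sharp identified set is
\[
\{F':F'(x)=F(x)\text{ for all }x\in\X\}.
\]
\end{enumerate}
\end{theorem}

The only information lost is the position of a value within one increment, or below the last opening price. Reserve prices in earlier auctions cause no truncation. In KKP's specification with $\phi$ known, the theorem identifies the distribution of $\theta_i$ at the points $x/\phi(Z_K)$, so variation in the last object moves the grid and fills in gaps. The condition $N>K$ cannot be dropped: otherwise the bidders could take one object each at its opening price.

The theorem also settles the usual inputs to counterfactuals. Any two members of the identified set can be coupled so that $\max\{v_i,p_0\}$ differs by at most $\Delta$. Expected order statistics of these variables are therefore determined to within $\Delta$, for any number of bidders. For a seller with cost $c$, the grid reserves that maximize $(r-c)(1-F(r))$ are identified exactly.

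\subsection{An Explicit Formula}

Suppose the record is complete and actions take countably many values. For a history $h$ of positive probability, let $q_i(a_i\mid h)$ be the probability that bidder $i$ next plays $a_i$. These probabilities are observed.

Fix $x$. At a final record $r$, set $U_i(r)=0$ if bidder $i$ wins the last object at a price of at least $x$, and $U_i(r)=1$ otherwise. At earlier histories set
\begin{equation}\label{eq:rec}
U_i(h)=\sum_{a_i}q_i(a_i\mid h)\,\inf_{a_{-i}}U_i(h,a_i,a_{-i}),
\end{equation}
where $a_i$ and $a_{-i}$ range over actions that have positive probability at $h$. Finally, with $\varnothing$ the empty history, let
\[
U(x)=\min_i U_i(\varnothing).
\]
Bidder $i$'s own moves are averaged, because they reflect her value. Her rivals' moves are optimized, because they act as instruments. Thus $1-U_i(\varnothing)$ is the largest probability with which rivals, using only moves seen in the data, could lead her to pay at least $x$.

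\begin{theorem}[Formula]\label{thm:formula}
Let $N>K$, let the record be complete with countably many actions, and let Assumptions~\ref{A1} and~\ref{A3} hold. Suppose that, almost surely on $\{p<x\}$, every bidder who wins nothing has $v_i<z$. Then
\[
F(x)\le U(x)\le F(z).
\]
In particular, under Assumption~\ref{A2} and Condition~\ref{C1}, $F(x)=U(x)$ for every $x\in\X$.
\end{theorem}

\subsection{Robustness and Extensions}

The first part of Theorem~\ref{thm:formula} uses neither Assumption~\ref{A2} nor the grid. It therefore covers two further cases.

\begin{corollary}\label{cor:slack}
Let $N>K$, let the record be complete with countably many actions, and let Assumptions~\ref{A1} and~\ref{A3} hold. Let $x>p_0$. Condition~\ref{C1} is not imposed.
\begin{enumerate}
\item[(a)] \emph{Bids off the grid.} Under Assumption~\ref{A2}, $F(x)\le U(x)\le F(x+\Delta)$.
\item[(b)] \emph{No final auction.} Suppose instead that, for some $\lambda\ge1$, every bidder who wins nothing has $v_i\le\lambda(p+\Delta)$, or $v_i\le\lambda p_0$ if object $K$ is unsold. Then $F(x)\le U(x)\le F(\lambda(x+\Delta))$.
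\end{enumerate}
\end{corollary}

\noindent Part~(b) applies when the market continues after auction $K$. KKP's opportunity-cost inequality has this form with $\lambda=\phi(Z_K)/(\phi(Z_K)-C_K)$, where $C_K<\phi(Z_K)$ bounds the index of later opportunities. The quantiles of $F$ are then determined up to the factor $\lambda$ and one increment, however erratic the bidding.

Theorem~\ref{thm:main} already allows multi-unit demand, and identifies the distribution of the value of a first unit. Suppose a bidder's marginal values are the ordered values of $K$ independent draws from a parent distribution $G$. Then $G=F^{1/K}$ is identified on $\X$, and with it the whole demand model on the grid.

More follows if exits are observed. Say that the last auction \emph{shows exits} if, for each $x\in\X$, the record reveals whether each loser's marginal value for the last object is below $x$. This holds in a clock auction with truthful, recorded exits.

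\begin{corollary}\label{cor:exits}
Let the $\omega_i$ be independent, let Assumption~\ref{A4} and Condition~\ref{C1} hold, and let the last auction show exits.
\begin{enumerate}
\item[(a)] \emph{Asymmetric bidders.} If a known group of more than $K$ bidders shares a value distribution, that distribution is identified on $\X$, whatever the distributions of the others.
\item[(b)] \emph{Second units.} Let two identical units be sold to bidders with i.i.d.\ pairs of marginal values $v_i^1\ge v_i^2$. Suppose the first unit always sells, the last winner pays at most her marginal value, and Assumption~\ref{A2} holds for $v_i^1$. Then the distribution of $v_i^2$ is identified on $\X$.
\end{enumerate}
\end{corollary}

\section{Estimation and Inference}\label{sec:est}

Suppose we observe $T$ independent markets with the same structure, and the auction rules allow $M<\infty$ complete records. Fix $x\in\X$ and let $\hat Q$ be the empirical law of the record. We consider two estimators and a confidence set.
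\begin{itemize}
\item The \emph{plug-in estimator} $\hat U(x)$ applies \eqref{eq:rec} with sample frequencies on the tree of observed histories.
\item The \emph{minimum-distance estimator} $\hat F(x)$ is the value of $F(x)$ in an admissible structure whose record law minimizes $H(\hat Q,\cdot)$ to within $T^{-1/2}$.
\item The set $C_\alpha$ collects $F'(x)$ over all admissible structures with $H^2(\hat Q,Q')\le M/(2\alpha T)$.
\end{itemize}

Their worst-case behavior depends on a sharper form of Theorem~\ref{thm:main}(i). For $u\in(0,1]$, write $\kappa=(2/u)^{N-K-1}$.

\begin{lemma}[Modulus of continuity]\label{lem:mod}
Let $N>K$, let the record be complete, and let Condition~\ref{C1} hold. If two admissible structures have $\max\{F(x),F'(x)\}\ge u$ at some $x\in\X$, then
\[
|F(x)-F'(x)|\le4\big(2\kappa H^2(Q,Q')\big)^{1/(K+2)}.
\]
\end{lemma}

The exponent is attained in an ordinary format, which we call the \emph{polling auction}. Bids lie in $\{1,\dots,J\}$, so $p_0=\Delta=1$. In each auction the remaining bidders are called in cyclic order, starting from the lowest index. A called bidder either passes or names a price above the standing bid. She may bid after passing, and may raise her own bid. The auction closes when all remaining bidders have passed in succession. The standing bidder then pays her bid and leaves the market.

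\begin{theorem}[Rates]\label{thm:rate}
Let $N>K$, let the record be complete with $M<\infty$ values, let Condition~\ref{C1} hold, and let $x\in\X$.
\begin{enumerate}
\item[(i)] Under each fixed admissible structure, $\hat U(x)-F(x)=O_p(T^{-1/2})$.
\item[(ii)] Under every admissible structure with $F(x)\ge u$,
\[
\E|\hat F(x)-F(x)|\le4\,(8\kappa M/T)^{1/(K+2)}.
\]
With probability at least $1-\alpha$, the set $C_\alpha$ contains $F(x)$ and lies within distance $4(4\kappa M/(\alpha T))^{1/(K+2)}$ of it.
\item[(iii)] In the polling auction with $K+3\le x\le J$, for every estimator $\tilde F$ there is an admissible structure with $F(x)\in[1/4,3/4]$ under which
\[
\E|\tilde F-F(x)|\ge\frac18\left[N\binom{N-1}{K}T\right]^{-1/(K+2)}.
\]
\end{enumerate}
\end{theorem}

The exponent has a simple source. Suppose two structures differ only in a group of bidders of mass $\varepsilon$, and such bidders tend to win early. They stay hidden until $K$ of them meet in one market, which has probability of order $\varepsilon^K$. Detecting a shift of size $\varepsilon$ among the other bidders in those markets costs a further factor $\varepsilon^2$. Unlike the slow rates of \citet{MM}, which arise in the tails of $F$, this happens at central quantiles.

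The constant $M$ grows exponentially with the length of play. The estimators thus suit short sales, and long sales would call for restrictions on how strategies depend on the past.

\section{Conclusion}\label{sec:con}

Recovering valuations from English auctions does not require a theory of how bidders bid. With independent private information and a suitable record, two inequalities in the last auction determine the valuation distribution on the price grid. Jump bids, strategic waiting, and the departure of earlier winners affect the precision of estimates, but not identification. Bidder identities and the order of moves are therefore worth collecting even when the researcher has no wish to model them.

Bounds remain the right tool when only final bids survive or when bidders share unrecorded signals. We leave open which restrictions on such signals restore point identification, and what can be learned when the number of potential bidders is unknown.

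\appendix
\section{Technical Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:ci}]
We use induction on $t$. Suppose the $\omega_i$ are independent given $y^{t-1}$, and work under this conditional law. Then $a_{it}$ is a function of $\omega_i$ alone, so the pairs $(\omega_i,a_{it})$ are independent across $i$.

If the record is complete, $y_t$ is the list of actions. The law of $(\omega_1,\dots,\omega_N)$ given $y_t$ is then the product of the laws of $\omega_i$ given $a_{it}$. This proves all the claims in that case.

Under Assumption~\ref{A4}(b), $y_t$ has countably many values, and each corresponds to an event $\bigcap_i\{a_{it}\in A_i\}$. Conditioning on such an event preserves independence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coin}]
In the mixed market the pairs $(c_i,\omega_i)$ are independent. By Lemma~\ref{lem:ci} they are also independent given $R$.

Conditioning on all coins being $1$ gives $\M$, and conditioning on all being $-1$ gives $\M'$. So $\M$ and $\M'$ have densities $\prod_i(1+c_i)$ and $\prod_i(1-c_i)$ with respect to the mixed market. Taking expectations given $R$, the laws $Q$ and $Q'$ have densities $\prod_i(1+\ell_i)$ and $\prod_i(1-\ell_i)$. Hence
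\[
1-H^2(Q,Q')=\Eb\prod_i\sqrt{1-\ell_i^2}\le\Eb\sqrt{1-\delta^2}\le1-\tfrac12\Eb[\delta^2].
\]
This is (a).

For (b), fix a sign $s\in\{1,-1\}$. The event $E$ is null under both structures, so conditional independence gives
\[
0=\Eb\Big[\one_E\prod_i(1+sc_i)\Big]=\Eb\Big[\Eb[\one_E(1+sc_j)\mid R]\prod_{i\ne j}(1+s\ell_i)\Big].
\]
All factors are nonnegative, and the last product is positive on $\{\delta<1\}$. So $\Eb[\one_E(1+sc_j)\mid R]=0$ almost surely on that set. Adding the two signs gives $\overline{\Pr}(E\mid R)=0$ there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $d_i=\Eb[c_i\one\{v_i\in B\}\mid R]$, so that $|d_i|\le1$. Using first independence given $R$ and then unconditional independence,
\begin{equation}\label{eq:prod}
\Eb\prod_{i\in S}d_i=\Eb\prod_{i\in S}c_i\one\{v_i\in B\}=\prod_{i\in S}\frac{\mu_i(B)-\mu_i'(B)}2.
\end{equation}
For each $j\in S$, apply Lemma~\ref{lem:coin}(b) to the event $\{j(R)=j,\ \one\{v_j\in B\}\ne e(R)\}$. It shows that $d_{j(R)}=e(R)\ell_{j(R)}$ almost surely on $\{\delta<1\}$. Thus $|d_{j(R)}|\le\delta$ on that set, and the same bound is trivial on $\{\delta=1\}$.

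The left side of \eqref{eq:prod} is therefore at most $\Eb\delta$ in absolute value. By Lemma~\ref{lem:coin}(a), $\Eb\delta\le\sqrt2\,H(Q,Q')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (i).} Fix $x\in\X$. Take $B=(-\infty,x)$ and let $S$ contain all bidders.

If $p\ge x$, let $j(R)$ be the last winner and $e(R)=0$. Assumption~\ref{A1} gives $v_{j(R)}\ge x$.

If $p<x$, let $j(R)$ be the lowest-indexed bidder who wins nothing, and let $e(R)=1$. Such a bidder exists because $N>K$. Assumption~\ref{A2} gives $v_{j(R)}<x$ in each of three cases:
\begin{itemize}
\item if the object is unsold, $v_{j(R)}<p_0\le x$;
\item if it is sold and $\Delta=0$, $v_{j(R)}\le p<x$;
\item if it is sold and $\Delta>0$, both $p$ and $x$ are on the grid, so $v_{j(R)}<p+\Delta\le x$.
\end{itemize}
Proposition~\ref{prop:one} now gives the inequality.

\emph{Part (ii).} By (i), every distribution in the identified set agrees with $F$ on $\X$. Conversely, let $F'$ agree with $F$ on $\X$. Call $(-\infty,p_0)$ a cell and, if $\Delta>0$, also each interval $[x,x+\Delta)$ with $x\in\X$. The two distributions give each cell the same mass.

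Add an independent seed to each $\omega_i$. Use it to draw a new value $v_i'$ from $F'$ conditional on the cell containing $v_i$. If $\Delta=0$ and $v_i\ge p_0$, put $v_i'=v_i$. Leave all actions unchanged as functions of the original $\omega_i$.

Then $v_i'$ has distribution $F'$, private information is still independent, and the record is unchanged. Moving a value within a cell does not affect Assumptions~\ref{A1} and~\ref{A2}. So the new structure is admissible and generates the same data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
All histories below have positive probability. Let $f_i^w(h)=\Pr(v_i<w\mid h)$. By Lemma~\ref{lem:ci}, the next value $f_i^w(h,a)$ depends on the action profile $a$ only through $a_i$. Writing it as $f_i^w(h,a_i)$, we have
\begin{equation}\label{eq:mart}
f_i^w(h)=\sum_{a_i}q_i(a_i\mid h)\,f_i^w(h,a_i).
\end{equation}
The same lemma shows that a profile has positive probability at $h$ if and only if each of its coordinates does.

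\emph{First inequality.} At a final record, $f_i^x\le U_i$ by Assumption~\ref{A1}. Suppose this holds at all successors of $h$. Then $f_i^x(h,a_i)\le\inf_{a_{-i}}U_i(h,a_i,a_{-i})$. Averaging over $a_i$ and using \eqref{eq:rec} and \eqref{eq:mart} gives $f_i^x(h)\le U_i(h)$. By backward induction, $F(x)\le U_i(\varnothing)$ for every $i$.

\emph{Second inequality.} Call $h$ \emph{bad} if $U_i(h)>f_i^z(h)$ for every $i$. If $U(x)>F(z)$, the empty history is bad. At a bad non-final history, \eqref{eq:rec} and \eqref{eq:mart} show that each bidder has an action $a_i^*$ of positive probability with
\[
\inf_{a_{-i}}U_i(h,a_i^*,a_{-i})>f_i^z(h,a_i^*).
\]
The profile $a^*=(a_1^*,\dots,a_N^*)$ has positive probability, and $(h,a^*)$ is bad. Repeating this step yields a bad final record $r$.

There $U_i(r)>0$ for all $i$, so $p<x$. Some bidder $j$ wins nothing, and by hypothesis $f_j^z(r)=1\ge U_j(r)$. This contradicts the definition of a bad record.

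For the last claim, the proof of Theorem~\ref{thm:main}(i) shows that we may take $z=x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slack}]
On $\{p<x\}$, a bidder who wins nothing has $v_i<x+\Delta$ in case (a), and $v_i<\lambda(x+\Delta)$ in case (b). Since $x>p_0$, this includes the event that the object is unsold. Apply Theorem~\ref{thm:formula}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exits}]
Fix $x\in\X$. For (a), let $S$ be the group. One of its members wins nothing, and the record shows whether her value is below $x$. Apply Proposition~\ref{prop:one} with $Q=Q'$.

For (b), let $B=\{v^2<x\}$, let $S$ contain all bidders, and let $j$ be the first winner. If $j$ does not win the last unit, the record shows whether $v_j^2<x$. If she wins it at $p\ge x$, then $v_j^2\ge x$. If she wins it at $p<x$, any rival $i$ has won nothing, so $v_i^2\le v_i^1<x$. In every case a bidder is exposed, and Proposition~\ref{prop:one} applies.
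\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mod}]
Assume without loss of generality that $\varepsilon=F(x)-F'(x)>0$. Work in the mixed market, with $S=\{1,\dots,K+1\}$. Define
\[
\xi_i=\begin{cases}c_i\one\{v_i<x\}-\varepsilon/4,&i\in S,\\ \one\{v_i<x\},&i\notin S,\end{cases}
\qquad m_{it}=\Eb[\xi_i\mid y^t].
\]
Then $m_{it}\le1$. Also $m_{i0}=\varepsilon/4$ for $i\in S$, and $m_{i0}\ge u/2$ for $i\notin S$.

By Lemma~\ref{lem:ci}, given $y^{t-1}$ the variables $m_{1t},\dots,m_{Nt}$ are independent, with means $m_{i,t-1}$. Writing $m^+=\max\{m,0\}$, Jensen's inequality gives
\[
\Eb\Big[\prod_im_{it}^+\Bigm|y^{t-1}\Big]=\prod_i\Eb[m_{it}^+\mid y^{t-1}]\ge\prod_im_{i,t-1}^+.
\]
Hence $Y=\prod_im_{i\bar t}^+$ satisfies
\begin{equation}\label{eq:Y}
\Eb Y\ge(\varepsilon/4)^{K+1}/\kappa.
\end{equation}

We claim that $Y\le4\delta^2/\varepsilon$ almost surely. This is clear if $Y=0$ or $\delta=1$, so suppose $Y>0$ and $\delta<1$. By Lemma~\ref{lem:coin}(b), Assumptions~\ref{A1} and~\ref{A2} then hold conditionally on $R$ in the mixed market.

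If $p\ge x$, the last winner $j$ has $v_j\ge x$. This gives $m_{j\bar t}\le0$, contrary to $Y>0$. So $p<x$. Since $|S|>K$, some $j\in S$ wins nothing, and she has $v_j<x$. Thus $m_{j\bar t}=\ell_j-\varepsilon/4$, which must be positive. It follows that $\delta>\varepsilon/4$ and $Y\le\delta\le4\delta^2/\varepsilon$, as claimed.

Combining the claim with \eqref{eq:Y} and Lemma~\ref{lem:coin}(a) gives
\[
(\varepsilon/4)^{K+2}\le\kappa\,\Eb[\delta^2]\le2\kappa H^2(Q,Q').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\emph{Part (i).} With probability tending to one, the sample contains exactly the records that have positive probability. On this event the sample and population recursions run over the same finite tree. Each estimated $q_i(\cdot\mid h)$ has $\ell^1$ error $O_p(T^{-1/2})$. All $U_i$ lie in $[0,1]$, so each step of \eqref{eq:rec} adds at most the largest of these errors to the maximal error. Finally, $U(x)=F(x)$ by Theorem~\ref{thm:formula}.

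\emph{Part (ii).} We have
\begin{equation}\label{eq:emp}
\E H^2(\hat Q,Q)\le\frac12\sum_{r:Q(r)>0}\frac{\E(\hat Q(r)-Q(r))^2}{Q(r)}\le\frac{M-1}{2T}.
\end{equation}
The fitted law $\tilde Q$ satisfies $H(Q,\tilde Q)\le2H(\hat Q,Q)+T^{-1/2}$. Hence $\E H^2(Q,\tilde Q)\le4M/T$. Lemma~\ref{lem:mod} and Jensen's inequality give the risk bound.

By \eqref{eq:emp} and Markov's inequality, $H^2(\hat Q,Q)\le M/(2\alpha T)$ with probability at least $1-\alpha$. On that event $F(x)\in C_\alpha$, and every structure contributing to $C_\alpha$ has $H^2(Q,Q')\le2M/(\alpha T)$. Apply Lemma~\ref{lem:mod} again.

\emph{Part (iii).} We use Le Cam's two-point method. Call the value $x-1$ low and the value $x$ high, and fix $\varepsilon\le1/2$. Each bidder is privately \emph{marked} with probability $\varepsilon$, independently of the others. An unmarked bidder is low or high with equal probability. A marked bidder is low in $\M_+$ and high in $\M_-$. Thus $F_\pm(x)=(1\pm\varepsilon)/2\in[1/4,3/4]$.

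The two structures use the same strategies, in three steps.
\begin{enumerate}
\item In the first cycle of calls in auction~1, each bidder $i<N$ raises the standing bid by one if she is marked and fewer than $K$ bids have been made. Otherwise she passes. Bidder $N$ always raises by one. The auction is still open after this cycle, and the standing bid is at most $K+1<x-1$.
\item The first cycle determines a set $W=\{w_1<\dots<w_K\}$. If $K$ of the bidders $i<N$ have bid, they form $W$. Otherwise $W$ consists of those who bid, including bidder $N$, together with the lowest-indexed other bidders needed to make $K$. In auction $k$, bidder $w_k$ bids $x-1$ at her first call (for $k=1$, her first call after the first cycle).
\item In auction $K$, once $w_K$ has bid $x-1$, a high bidder outside $W$ bids $x$ when called, unless $x$ has already been bid.
\end{enumerate}
At all other calls bidders pass.

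No auction closes before $w_k$ bids, because closing requires her to pass too. So $w_k$ wins auction $k$ for each $k<K$. In auction $K$, every bidder outside $W$ is called after $w_K$ bids. If the final price is $x$, the winner is high and all values are below $x+1$. If it is $x-1$, the bidders who win nothing are those outside $W$, and all of them are low. Both structures are therefore admissible.

The record is a function of the first cycle and the values of the bidders outside $W$. The first cycle has the same law in both structures. Given the first cycle, those values are independent, and there are two cases.
\begin{itemize}
\item If fewer than $K$ of the bidders $i<N$ have bid, every bidder outside $W$ is known to be unmarked. Her value has the same law in both structures.
\item Otherwise, each bidder outside $W$ either is known to be unmarked, or has revealed nothing and is low with probability $(1\pm\varepsilon)/2$. This case has probability at most $\binom{N-1}{K}\varepsilon^K$.
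\end{itemize}
The two Bernoulli laws in the second case have Hellinger affinity $\sqrt{1-\varepsilon^2}$. The conditional squared distance in that case is thus at most $1-(1-\varepsilon^2)^{N/2}\le N\varepsilon^2$. Passing to a function of the data cannot increase $H$, so
\[
H^2(Q_+,Q_-)\le b\,\varepsilon^{K+2},\qquad b=N\binom{N-1}{K}.
\]

Take $\varepsilon=\frac12(bT)^{-1/(K+2)}$, so that $TH^2(Q_+,Q_-)\le1/8$. The laws of the $T$ markets then have affinity at least $7/8$. Their total variation distance is at most $\sqrt{1-(7/8)^2}<1/2$, so they share a common component of mass greater than $1/2$. Since
\[
|\tilde F-F_+(x)|+|\tilde F-F_-(x)|\ge\varepsilon,
\]
the two risks sum to at least $\varepsilon/2$. One of them is at least $\varepsilon/4$, which is the stated bound.
\end{proof}

\end{document}
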